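\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ann}{ann}

\begin{document}

\title{On rings with cyclic injective hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be a ring with Jacobson radical $J$. If the injective hull of $R_R$ is
cyclic and $R/J$ is unit-regular, then $R$ is shown to be right self-injective.
This solves a problem of Lomp, Yousif and Zhou. We then take up the older
question of whether a ring must be semiperfect when all of its cyclic right
modules have cyclic injective hulls. The answer is shown to be affirmative when
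the right primitive factor rings are artinian, and in particular for all
PI-rings. It is also affirmative when $|R/J|$ is less than the $\omega_1$-th
successor of the continuum and, for algebras over an arbitrary field $k$, when
$\dim_k R/J$ is less than the $\omega_1$-th successor of $|k|^{\aleph_0}$. The
older question is not settled in full generality.
\end{abstract}

\section{Introduction and Preliminaries}

A ring $R$ is \textit{right hypercyclic} if every cyclic right $R$-module has a
cyclic injective hull. These rings were introduced by Caldwell \cite{C}, who
studied the commutative and the perfect cases. Osofsky \cite{O2} proved that a
hypercyclic ring for which $R/J$ is artinian is a finite product of matrix rings
over local hypercyclic rings. As far as we know, it has remained open whether
the hypothesis on $R/J$ is automatic, that is, whether every right hypercyclic
ring is semiperfect.

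A weaker condition is that the single hull $E(R_R)$ be cyclic. Lomp, Yousif and
Zhou \cite{LYZ} showed that this makes $R$ right self-injective when $R/J$ is
unit-regular and $J$ is nil. They asked whether the assumption on $J$ can be
dropped \cite[Problem 3.12]{LYZ}. In Section 2 we show that it can. The
argument takes place in a simple factor module of $E(R_R)/R$. It only requires
each right primitive factor ring of $R$ to be von Neumann regular and directly
finite.

The rest of the paper concerns hypercyclic rings. In Section 3 we attach to such
a ring the least infinite cardinal $\mu$ that is not the length of a semisimple
subquotient of $R_R$, and we prove that $\mu$ is a limit cardinal. Counting with
almost disjoint families in this way goes back to Osofsky \cite{O1} and was
developed by G\'omez Pardo and Guil Asensio \cite{GG}. Together with Section 2
and a theorem of Balcar and Fran\v{e}k, this settles the question for rings with
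artinian primitive factors, whatever their size.

Counting alone stops at the first limit cardinal, since a direct sum of
infinitely many subquotients of $R$ need not be a subquotient of $R$. Section 4
deals with all limits of countable cofinality. If the required direct sum does
not exist, then a suitable factor ring of $R$ has finite uniform dimension and a
cyclic injective hull. That factor ring is therefore semiperfect, and this leads
to a contradiction.

The results are collected in Theorem \ref{main}. They fall short of a full
answer, because we cannot exclude the case in which $\mu$ has uncountable
cofinality.

\bigskip

We now fix some terminology. A ring is \textit{directly finite} if $ba=1$
implies $ab=1$. It is \textit{unit-regular} if every element $a$ satisfies
$a=aua$ for some unit $u$. Unit-regular rings are directly finite, and their
factor rings are unit-regular \cite[Chapters 4 and 5]{G}. A ring is
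\textit{right quasi-duo} if its maximal right ideals are two-sided, in which
case its right primitive factor rings are division rings.

A \textit{subquotient} of a module is a submodule of one of its factor modules.
The \textit{length} of a semisimple module is the cardinal number of summands in
a decomposition into simple modules. A family $(x_\xi)$ of elements of a module
is \textit{irredundant} if $x_\xi\notin\sum_{\eta\neq\xi}x_\eta R$ for every
$\xi$. For $\kappa=\aleph_\alpha$ we write $\kappa^{+}=\aleph_{\alpha+1}$ and
$\kappa^{+\omega_1}=\aleph_{\alpha+\omega_1}$. We count $\aleph_0$ as a limit
cardinal. Our reference for injective modules is \cite{L}.

\bigskip

\noindent\textbf{Convention}: Rings have an identity and modules are unital
right modules. The Jacobson radical of $R$ is $J$, and $E(M)$ is the injective
hull of $M$.

\section{Rings whose Injective Hull is Cyclic}

This section gives two conditions under which a ring with a cyclic injective
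hull is self-injective. We start with a familiar divisibility property.

\begin{lemma}\label{divisible}
Let $a\in R$ have zero right annihilator. If $S$ is a factor module of an
injective module, then $Sa=S$.
\end{lemma}

\begin{proof}
Let $E$ be injective and $y\in E$. The map $aR\to E$ given by $ar\mapsto yr$ is
well defined and extends to $R$. Hence $y\in Ea$. The equality $Ea=E$ passes to
factor modules.
\end{proof}

\begin{theorem}\label{cyclic hull}
Suppose that every right primitive factor ring of $R$ is von Neumann regular and
directly finite. If $E(R_R)$ is cyclic, then $R$ is right self-injective.
\end{theorem}

\begin{proof}
Write $E(R_R)=xR$ and choose $a\in R$ with $xa=1$. Then $a$ has zero right
annihilator.

Suppose that $xR\neq R$. The nonzero cyclic module $xR/R$ has a simple factor
module $S$. The image $s$ of $x$ in $S$ satisfies $s\neq0$ and $sa=0$, while
$Sa=S$ by Lemma \ref{divisible}.

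The ring $R/\ann(S)$ is regular, so there is $b\in R$ with $a-aba\in\ann(S)$.
Then
\[
S(1-ba)=Sa(1-ba)=0 .
\]
Thus $ba=1$ in $R/\ann(S)$. By direct finiteness $ab=1$ in that ring as well.
This gives $s=sab=0$, a contradiction.
\end{proof}

The first case of the next corollary answers \cite[Problem 3.12]{LYZ}.

\begin{corollary}\label{LYZ}
Suppose that $E(R_R)$ is cyclic. Then $R$ is right self-injective in each of the
following cases:

(1) $R/J$ is unit-regular;

(2) every right primitive factor ring of $R$ is artinian.
\end{corollary}

\begin{proof}
In both cases all right primitive factor rings of $R$ are unit-regular.
\end{proof}

The second condition is well known (compare \cite{O2}). We include the proof
because it is needed in Section 4.

\begin{lemma}\label{finite dimension}
If $R_R$ has finite uniform dimension and $E(R_R)$ is cyclic, then $R$ is right
self-injective and semiperfect.
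\end{lemma}

\begin{proof}
Let $E(R_R)=xR$ and $xa=1$, and let $I$ be the annihilator of $x$. Then
$aR\cong R$ and $aR\cap I=0$. Comparing uniform dimensions gives $I=0$, so
$R_R\cong xR$ is injective. It is a finite direct sum of indecomposable
injective modules, and these have local endomorphism rings. Hence $R$ is
semiperfect.
\end{proof}

\section{Semisimple Subquotients of a Hypercyclic Ring}

Here we show that, over a hypercyclic ring, each semisimple subquotient of
infinite length gives rise to a longer one. We then apply this to rings with
artinian primitive factors.

\begin{definition}
For a module $M$, let $\ell_s(M)$ be the supremum of the lengths of the
semisimple subquotients of $M$. Let $\ell_h(M)$ be the corresponding supremum
over the homogeneous semisimple subquotients. Let $\mu(R)$ be the least infinite
cardinal that is not the length of a semisimple subquotient of $R_R$.
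\end{definition}

Thus, for infinite $\lambda$, the module $R_R$ has a semisimple subquotient of
length $\lambda$ exactly when $\lambda<\mu(R)$.

\begin{lemma}\label{basic}
(1) Let $\ell$ be $\ell_s$ or $\ell_h$. Then $\ell$ does not increase on passing
to a subquotient, and $\ell(M)\leq\ell(N)+\ell(M/N)$ for $N\subseteq M$.

(2) A direct sum of $\lambda$ nonzero modules has a semisimple subquotient of
length $\lambda$. It can be chosen homogeneous if the summands are isomorphic.

(3) A module with an irredundant family of size $\lambda$ has a semisimple
subquotient of length $\lambda$.
\end{lemma}

\begin{proof}
(1) The first assertion is clear. If $X/Y$ is a semisimple subquotient of $M$,
then $((X\cap N)+Y)/Y$ is a subquotient of $N$, and $X/((X\cap N)+Y)$ is a
subquotient of $M/N$. Their lengths add up to the length of $X/Y$.

(2) Every nonzero module has a simple subquotient.

(3) Put $X=\sum_\xi x_\xi R$ and $X_\xi=\sum_{\eta\neq\xi}x_\eta R$. The natural
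map $X\to\prod_\xi X/X_\xi$ has image $\bigoplus_\xi X/X_\xi$, and each
$X/X_\xi$ is nonzero. Now use (2).
\end{proof}

In the rest of this section $R$ is right hypercyclic and $\mu=\mu(R)$. If $N$ is
a subquotient of $R_R$, then $E(N)$ is a direct summand of the hull of a cyclic
module. So $E(N)$ is cyclic.

\begin{lemma}\label{top}
(1) If $\mu=\aleph_0$, then $R$ is right self-injective and semiperfect.

(2) If $\aleph_0\leq\lambda<\mu$, then some cyclic $R/J$-module contains a
direct sum of $\lambda$ nonzero submodules.
\end{lemma}

\begin{proof}
(1) By Lemma \ref{basic}(2), $R_R$ has finite uniform dimension, so Lemma
\ref{finite dimension} applies.

(2) Let $\bigoplus_{i<\lambda}S_i$ be a subquotient of $R_R$ with each $S_i$
simple. Let $C$ be its hull and let $C_i\subseteq C$ be a hull of $S_i$. The
$C_i$ are independent, and their finite sums are direct summands of the cyclic
module $C$. Hence $CJ\cap\bigoplus_i C_i=\bigoplus_i C_iJ$, and
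$\bigoplus_i C_i/C_iJ$ embeds in $C/CJ$. Each $C_i$ is cyclic, so
$C_i/C_iJ\neq0$ by Nakayama's Lemma.
\end{proof}

Injective hulls are not unique as submodules, and a sum of two hulls of the same
submodule can be much larger than either. For this reason the hulls in the next
proof are chosen along a fixed chain.

\begin{proposition}\label{branches}
Let $\theta$ be a limit ordinal and let $N=\bigoplus_{\alpha<\theta}N_\alpha$ be
a semisimple subquotient of $R_R$. Let $\nu$ be a cardinal, and let
$G_{\xi,\alpha}$ be a nonzero submodule of $N_\alpha$ for each $\xi<\nu$ and
$\alpha<\theta$. Suppose that for any distinct $\xi_0,\dots,\xi_n$ the modules
$G_{\xi_0,\alpha},\dots,G_{\xi_n,\alpha}$ are independent for all sufficiently
large $\alpha$. Then $\nu<\mu$.
\end{proposition}

\begin{proof}
The module $E=E(N)$ is cyclic and has essential socle $N$. For
$\beta\leq\theta$ write
\[
N_{<\beta}=\bigoplus_{\alpha<\beta}N_\alpha,\qquad
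G_{\xi,<\beta}=\bigoplus_{\alpha<\beta}G_{\xi,\alpha}.
\]
We choose recursively an ascending chain $(E_\beta)_{\beta\leq\theta}$ of
injective submodules of $E$ with $\Soc E_\beta=N_{<\beta}$. Suppose that
$E_\gamma$ has been chosen for all $\gamma<\beta$. The modules
\[
E_\gamma+N_{<\beta}=E_\gamma\oplus\bigoplus_{\gamma\leq\alpha<\beta}N_\alpha
\qquad(\gamma<\beta)
\]
form a chain, and each has socle $N_{<\beta}$. We take $E_\beta$ to be a hull in
$E$ of their union, starting with $E_0=0$.

In the same way, but taking hulls inside $E_\beta$, we choose for each $\xi$ an
ascending chain of injective modules $F_{\xi,\beta}\subseteq E_\beta$ with
$\Soc F_{\xi,\beta}=G_{\xi,<\beta}$. The module $F_{\xi,\theta}$ is a direct
summand of $E$, so it has a generator $x_\xi$.

We claim that $(x_\xi)_{\xi<\nu}$ is irredundant. Suppose that
$x_{\xi_0}\in\sum_{i=1}^n x_{\xi_i}R$ with $\xi_0,\dots,\xi_n$ distinct. Choose
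$\beta<\theta$ such that $G_{\xi_0,\alpha},\dots,G_{\xi_n,\alpha}$ are
independent for all $\alpha\geq\beta$, and write
$F_{\xi_i,\theta}=F_{\xi_i,\beta}\oplus T_i$.

The projection of $N$ onto $\bigoplus_{\alpha\geq\beta}N_\alpha$ maps
$\Soc T_i$ isomorphically onto $\bigoplus_{\alpha\geq\beta}G_{\xi_i,\alpha}$.
Hence $T_0\neq0$, and the socles of $E_\beta,T_0,\dots,T_n$ are independent.
These socles are essential, so the sum $E_\beta+T_0+\dots+T_n$ is direct. But
\[
T_0\subseteq x_{\xi_0}R\subseteq E_\beta+T_1+\dots+T_n ,
\]
a contradiction. This proves the claim. Since $E$ is cyclic, Lemma
\ref{basic}(3) gives $\nu<\mu$.
\end{proof}

\begin{corollary}\label{jump}
If $\aleph_0\leq\lambda<\mu$, then $\lambda^{+}<\mu$ and
$\lambda^{\aleph_0}<\mu$. In particular, $\mu$ is a limit cardinal.
\end{corollary}

\begin{proof}
Given functions $f_i:\lambda\to\lambda$ for $i<\lambda$, we can choose
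$f(\alpha)$ outside $\{f_i(\alpha):i\leq\alpha\}$ for each $\alpha<\lambda$.
Then $f$ eventually differs from each $f_i$. By recursion there are $\lambda^+$
functions $f_\xi:\lambda\to\lambda$, any two of which differ at all sufficiently
large arguments.

Write a semisimple subquotient of length $\lambda$ as
$\bigoplus_{\alpha,i<\lambda}S_{\alpha,i}$ with the $S_{\alpha,i}$ simple. Apply
Proposition \ref{branches} with $\theta=\lambda$,
$N_\alpha=\bigoplus_i S_{\alpha,i}$ and $G_{\xi,\alpha}=S_{\alpha,f_\xi(\alpha)}$.
This gives $\lambda^+<\mu$.

Next index the simple summands $S_w$ by the finite sequences $w$ of elements of
$\lambda$. Take $\theta=\omega$, and let $N_n$ be the sum of the $S_w$ with $w$
of length $n$. For $f:\omega\to\lambda$ put $G_{f,n}=S_{f|n}$. Proposition
\ref{branches} now gives $\lambda^{\aleph_0}<\mu$.
\end{proof}

The next proof uses the following known results.

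(a) If $R$ is right self-injective, then $R/J$ is regular and right
self-injective \cite[Theorem 13.1]{L}.

(b) The central idempotents of a regular right self-injective ring form a
complete Boolean algebra \cite[Proposition 9.9]{G}. If all primitive factor
rings of such a ring are artinian, then it is a finite product of full matrix
rings over abelian regular rings \cite[Theorem 7.20]{G}. Here \textit{abelian}
means that all idempotents are central.

(c) An infinite complete Boolean algebra $B$ contains a free Boolean subalgebra
on $|B|$ generators \cite{BF}.

\begin{theorem}\label{artinian factors}
If $R$ is right hypercyclic and all its right primitive factor rings are
artinian, then $R$ is right self-injective and semiperfect.
\end{theorem}

\begin{proof}
By Corollary \ref{LYZ}, $R$ is right self-injective. Put $A=R/J$ and let $B$ be
its Boolean algebra of central idempotents. By (a) and (b), $B$ is complete and
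$A$ is a finite product of matrix rings over abelian regular rings. Thus
$A_A=f_1A\oplus\dots\oplus f_rA$, where the $f_j$ are the diagonal matrix units.

In an abelian regular ring, each finitely generated right ideal is generated by
a central idempotent. So every cyclic submodule of $f_jA$ has the form $ef_jA$
with $e\in B$. Distinct simple summands of a subquotient are images of distinct
cyclic submodules. Hence $\ell_s(f_jA)\leq|B|$, and so $\ell_s(A)\leq r|B|$. By
Lemmas \ref{top}(2) and \ref{basic}(2),
\begin{equation}\label{bound}
\lambda\leq r|B|\quad\text{whenever }\aleph_0\leq\lambda<\mu .
\end{equation}

Suppose that $B$ is infinite, and let $(e_\xi)_{\xi<|B|}$ be free generators as
in (c). For distinct indices we have
$e_{\xi_0}\prod_{i=1}^n(1-e_{\xi_i})\neq0$, so this family is irredundant in
$A_R$. Thus $|B|<\mu$. Corollary \ref{jump} gives $|B|^+<\mu$, contrary to
(\ref{bound}).

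So $B$ is finite, and (\ref{bound}) forces $\mu=\aleph_0$. Lemma \ref{top}(1)
completes the proof.
\end{proof}

\section{Limits of Countable Cofinality}

A ring can have larger and larger cyclic modules without their direct sum being
a subquotient of the ring. For instance, $\mathbb{Z}$ has semisimple factor
modules of every finite length, but no semisimple subquotient of infinite
length. The next proposition rules out this behaviour over hypercyclic rings.

\begin{proposition}\label{limit}
Let $R$ be right hypercyclic and let $\ell$ be $\ell_s$ or $\ell_h$. Let
$\lambda_0<\lambda_1<\cdots$ be finite or infinite cardinals with supremum
$\tau$. Suppose that for every $\lambda<\tau$ there are a cyclic module $C$ and
an independent family $(C_i)_{i<\lambda}$ of nonzero submodules of $C$ such that

(i) $\ell(C)<\tau$;

(ii) every finite sum of the $C_i$ is a direct summand of $C$;

(iii) if $\ell=\ell_h$, then the $C_i$ are pairwise isomorphic.

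\noindent Then $R_R$ has a subquotient $\bigoplus_{n<\omega}X_n$ with
$\ell(X_n)>\lambda_n$ for all $n$.
\end{proposition}

\begin{proof}
Assume that no such subquotient exists. Call a module $M$ \textit{bounded} if
$\ell(M)<\tau$. By Lemma \ref{basic}(1), bounded modules are closed under
subquotients and extensions. Hence the set $\mathcal K$ of right ideals $K$ with
$R/K$ bounded is closed under finite intersections and under enlargement.

For a right ideal $A$ put
\[
\rho(A)=\sup_{K\in\mathcal K}\ell\bigl((A+K)/K\bigr),
\]
and call $A$ \textit{negligible} if $\rho(A)<\tau$. Finite sums of negligible
right ideals are negligible, and so are right ideals contained in negligible
ones. If $A\subseteq A'$ with $A$ negligible and $A'/A$ bounded, then $A'$ is
negligible.

\medskip
\textit{Step 1: A semiperfect factor ring.}
Put $T_0=0$. Let $T_{\alpha+1}/T_\alpha$ be the sum of the bounded submodules of
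$R/T_\alpha$, and take unions at limit ordinals. Homomorphic images of bounded
modules are bounded, so each $T_\alpha$ is a two-sided ideal. Let $T$ be the
ideal at which the chain stops, and put $\bar R=R/T$.

Then $\bar R$ has no nonzero bounded submodule, and hence neither has its hull
$E$ over $R$. By our assumption $\bar R$ contains no infinite direct sum of
unbounded modules. So it has finite uniform dimension.

If $y\in E$ and $yT_\alpha=0$, then $yT_{\alpha+1}$ is a sum of bounded
submodules of $E$, and so is zero. By induction $ET=0$. Therefore $E$ is also
the injective hull of $\bar R$ over the ring $\bar R$, and it is cyclic. By
Lemma \ref{finite dimension}, $\bar R$ is semiperfect.

Let $m$ be the length of $\bar R/J(\bar R)$. By Nakayama's Lemma, no cyclic
$\bar R$-module is a direct sum of more than $m$ nonzero modules.

\medskip
\textit{Step 2: There is $\kappa<\tau$ with $\rho(A)\leq\kappa$ for all
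negligible $A$.}
Suppose not. We construct negligible right ideals $B_n$ and right ideals
$K_n\in\mathcal K$ such that $B_i\subseteq K_n$ for $i\neq n$, and such that
$X_n=(B_n+K_n)/K_n$ satisfies $\ell(X_n)>\lambda_n$.

Given the terms with index less than $n$, put $B=\sum_{i<n}B_i$ and
$K=\bigcap_{i<n}K_i$. For $n=0$ this means $B=0$ and $K=R$. Choose a negligible
$A$ and $K'\in\mathcal K$ with
\begin{equation}\label{choice}
\ell\bigl((A+K')/K'\bigr)>\lambda_n+\rho(B)+\ell(R/K).
\end{equation}
Set $B_n=A\cap K$ and $K_n=B+K'$. Then $B_n\subseteq K_i$ and $B_i\subseteq K_n$
for $i<n$.

The factor of $(A+K')/K'$ by $(B_n+K')/K'$ is an image of $A/B_n$, which embeds
in $R/K$. The module $(B_n+K')/K'$ maps onto $X_n$ with kernel contained in
$(B+K')/K'$. Consequently
\[
\ell\bigl((A+K')/K'\bigr)\leq\ell(X_n)+\rho(B)+\ell(R/K),
\]
and (\ref{choice}) gives $\ell(X_n)>\lambda_n$. This completes the construction.

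The natural map $\sum_nB_n\to\prod_nR/K_n$ has image $\bigoplus_nX_n$, contrary
to our assumption.

\medskip
\textit{Step 3: $T$ is negligible.}
Refine $(T_\alpha)$ to a continuous chain of right ideals $(A_\gamma)$ running
from $0$ to $T$, with each $A_{\gamma+1}/A_\gamma$ bounded. We show by induction
that every $A_\gamma$ is negligible. Only a limit ordinal $\delta$ needs
attention. By Step 2, $\rho(A_\gamma)\leq\kappa$ for all $\gamma<\delta$.

If $\tau=\aleph_0$, put $\kappa'=\kappa+1$. Otherwise $\tau$ is an uncountable
limit cardinal, and we choose an infinite regular cardinal $\kappa'$ with
$\kappa<\kappa'<\tau$ and $\kappa'\neq\cf\delta$. In both cases, any family of
$\kappa'$ elements of $A_\delta$ has $\kappa'$ members lying in a single
$A_\gamma$ with $\gamma<\delta$.

Let $K\in\mathcal K$, and suppose that $(A_\delta+K)/K$ has a semisimple
subquotient of length $\kappa'$. Lift a generator of each simple summand to
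$A_\delta$. Then $\kappa'$ of these lifts lie in one $A_\gamma$. This gives
$\rho(A_\gamma)\geq\kappa'$ if $\ell=\ell_s$, and also if $\ell=\ell_h$ and the
subquotient is homogeneous. As $\rho(A_\gamma)\leq\kappa$, we conclude that
$\rho(A_\delta)\leq\kappa'<\tau$.

\medskip
\textit{Step 4: The contradiction.}
Choose $\lambda$ with $\rho(T)+m<\lambda<\tau$, and take $C=R/K$ and
$(C_i)_{i<\lambda}$ as in the hypothesis. By (i), $K\in\mathcal K$. We have
\[
\bigoplus_{i<\lambda}C_iT\subseteq CT=(T+K)/K .
\]
By Lemma \ref{basic}(2) and (iii), at most $\rho(T)$ of the modules $C_iT$ are
nonzero. So at least $m+1$ of the $C_i$ are annihilated by $T$. By (ii), the
direct sum of $m+1$ of them is a cyclic $\bar R$-module. This contradicts
Step 1.
\end{proof}

We apply the proposition once with each of the two length functions.

\begin{corollary}\label{cofinality}
If $R$ is right hypercyclic and $\mu=\mu(R)$ is uncountable, then $\mu$ has
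uncountable cofinality.
\end{corollary}

\begin{proof}
Suppose that $\mu$ is the supremum of infinite cardinals
$\lambda_0<\lambda_1<\cdots$. Then $R_R$ has no subquotient $\bigoplus_nX_n$
with $\ell_s(X_n)>\lambda_n$ for all $n$, since that would yield a semisimple
subquotient of length $\mu$. So it is enough to verify the hypothesis of
Proposition \ref{limit} for $\ell=\ell_s$ and $\tau=\mu$. We need only consider
infinite $\lambda<\mu$.

Write a semisimple subquotient of length $\lambda$ as $\bigoplus_{n<\omega}N_n$,
with each $N_n$ of length $\lambda$. Its hull is cyclic and contains
$\bigoplus_nE(N_n)$. By the previous paragraph, $\ell_s(E(N_n))<\mu$ for some
$n$. Take $C=E(N_n)$, and let the $C_i$ be hulls in $C$ of the simple summands
in a decomposition of $N_n$.
\end{proof}

\begin{corollary}\label{field}
Let $R$ be a right hypercyclic algebra over a field $k$. If some right primitive
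factor ring of $R$ is not artinian, then $|k|^{\aleph_0}<\mu(R)$.
\end{corollary}

\begin{proof}
There is a simple module $S$ of infinite dimension over its endomorphism ring.
By the density theorem, $S^n$ is cyclic for every finite $n$. So Proposition
\ref{limit} applies with $\ell=\ell_h$, $\lambda_n=n$ and $\tau=\aleph_0$. It
shows that $R_R$ has a subquotient $\bigoplus_{n<\omega}S_n^{\,n+1}$ with each
$S_n$ simple. In particular $\aleph_0<\mu(R)$.

For $c\in k$ put
\[
G_{c,n}=\{(s,sc,\dots,sc^{n}):s\in S_n\}\subseteq S_n^{\,n+1}.
\]
If $c_0,\dots,c_r$ are distinct and $n\geq r$, then
$G_{c_0,n},\dots,G_{c_r,n}$ are independent, because the Vandermonde matrix is
invertible. Proposition \ref{branches} gives $|k|<\mu(R)$. Now apply Corollary
\ref{jump} to $\lambda=|k|+\aleph_0$.
\end{proof}

\section{Hypercyclic Rings that are Semiperfect}

We can now combine the results of the last two sections.

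\begin{theorem}\label{main}
Let $R$ be a right hypercyclic ring. Put $\mathfrak c=2^{\aleph_0}$ or, if $R$
is given as an algebra over a field $k$, put $\mathfrak c=|k|^{\aleph_0}$. Then
the following are equivalent:

(1) $R$ is right self-injective and semiperfect;

(2) every right primitive factor ring of $R$ is artinian;

(3) there is a cardinal $\kappa<\mathfrak c^{+\omega_1}$ such that every right
ideal of $R/J$ is generated by at most $\kappa$ elements.

\noindent In particular, (1) holds if $|R/J|<\mathfrak c^{+\omega_1}$, and it
holds for a $k$-algebra with $\dim_kR/J<\mathfrak c^{+\omega_1}$.
\end{theorem}

\begin{proof}
If (1) holds, then $R/J$ is semisimple artinian, so (2) and (3) hold. Theorem
\ref{artinian factors} shows that (2) implies (1).

Assume (3), with $\kappa$ infinite, and suppose that (1) fails. Then (2) fails
too, and $\mu=\mu(R)$ is uncountable by Lemma \ref{top}(1). We have
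$\mathfrak c<\mu$, by Corollary \ref{jump} when $\mathfrak c=2^{\aleph_0}$ and
by Corollary \ref{field} when $\mathfrak c=|k|^{\aleph_0}$.

By Corollaries \ref{jump} and \ref{cofinality}, $\mu$ is a limit cardinal of
uncountable cofinality. The least such cardinal above $\mathfrak c$ is
$\mathfrak c^{+\omega_1}$. Hence $\kappa^+<\mu$.

By Lemma \ref{top}(2), some cyclic $R/J$-module contains a direct sum of
$\kappa^+$ nonzero submodules. This direct sum cannot be generated by $\kappa$
elements, yet it is a homomorphic image of a right ideal of $R/J$. This
contradicts (3).
\end{proof}

\begin{corollary}
A right hypercyclic ring that satisfies a polynomial identity, or that is right
quasi-duo, is right self-injective. It is a finite product of matrix rings over
local right hypercyclic rings.
\end{corollary}

\begin{proof}
Condition (2) of Theorem \ref{main} holds, by Kaplansky's theorem on primitive
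PI-rings in the first case. So $R$ is right self-injective and $R/J$ is
artinian. The decomposition is the theorem of Osofsky \cite{O2} quoted in the
Introduction.
\end{proof}

\begin{corollary}
Let $A$ be a right nonsingular algebra of countable dimension over an arbitrary
field $k$, and let $Q$ be its maximal right ring of quotients. If $Q$ is right
hypercyclic, then $Q$ is semisimple artinian.
\end{corollary}

\begin{proof}
An element of $Q$ is determined by a homomorphism from a right ideal of $A$ into
$A$. Right ideals of $A$ are countably generated, so $|Q|\leq|k|^{\aleph_0}$. By
Theorem \ref{main}, $Q$ is semiperfect. Since $A$ is right nonsingular, $Q$ is
also regular, and hence semisimple artinian.
\end{proof}

\noindent\textbf{Remark}: We do not know whether the conditions of Theorem
\ref{main} hold for every right hypercyclic ring. The proof of Proposition
\ref{limit} uses countable cofinality in Step 1. For a limit of uncountable
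cofinality, the factor ring $\bar R$ need not have finite uniform dimension, and
Lemma \ref{finite dimension} is no longer available.

\end{document}
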